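\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem*{main}{Main Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\su}{\subseteq}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Lie solvable symmetric and skew elements]{Group algebras with Lie solvable symmetric or skew elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group algebras whose symmetric or skew elements are Lie solvable were studied by Lee, Sehgal and Spinelli, for certain groups without $2$-elements and in characteristic different from $2$. We classify them for all groups and all fields. In characteristic different from $2$ we allow any involution of the group. In characteristic $2$ the answer includes three exceptional families, two of which consist of non-solvable groups.
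\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an associative algebra over a field $\F$, and write $[x,y]=xy-yx$. For a subspace $V$ of $R$ put $\delta_0(V)=V$ and $\delta_{k+1}(V)=[\delta_k(V),\delta_k(V)]$. We call $V$ \emph{Lie solvable} if $\delta_k(V)=0$ for some $k$. If $R$ has an $\F$-linear involution $*$, we denote by $R^+$ and $R^-$ the spaces of symmetric and skew elements. It is a classical problem to decide how far the identities of these two spaces control $R$.

Much of the work on this problem concerns group algebras. An involution of a group $G$, that is, an anti-automorphism whose square is the identity, extends linearly to $\F G$. The \emph{classical} involution is $g^*=g^{-1}$. Lie nilpotency of $\F G^+$ and $\F G^-$ for this involution, in characteristic different from $2$, was settled by Giambruno and Sehgal \cite{GS1,GS2} and Lee \cite{L1}. Other involutions were taken up in \cite{GPS}, and the book \cite{L2} gives an account of the subject.

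Lie solvability has proved harder. For the whole algebra $\F G$ it was characterized by Passi, Passman and Sehgal \cite{PPS}. Lee, Sehgal and Spinelli \cite{LSS} considered the classical involution, a field of characteristic $p\neq2$, and a group $G$ without $2$-elements. They showed that if $\F G^+$ or $\F G^-$ is Lie solvable then so is $\F G$, provided that $G$ is not torsion or has finitely many $p$-elements. For the other groups without $2$-elements they needed further restrictions. To our knowledge that case has remained open, as have the cases of groups with $2$-elements, of other involutions, and of characteristic $2$. There are results on particular identities, such as commutativity \cite{BJPR} and the metabelian law \cite{CLS}, and the Lie algebra $\mathbb CG^-$ is known for finite $G$ and the classical involution \cite{CT}. The parallel question for restricted enveloping algebras in odd characteristic was answered in \cite{SU1}. In this paper we solve the problem for group algebras.

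We need two definitions. Let $\F$ have characteristic $p\geq0$, and agree that a $p$-group is trivial when $p=0$. A subgroup of $G$ is \emph{admissible} if it is a finite normal $*$-invariant $p$-subgroup. A group is \emph{generalized dihedral} if it has the form $A\rtimes\la t\ra$, where $A$ is abelian and $t$ has order $2$ and inverts $A$.

\begin{main}
Let $\F$ be a field of characteristic $p\geq 0$ and let $G$ be a group with an involution $*$, assumed to be the classical one if $p=2$. Then $\F G^+$ is Lie solvable if and only if $G$ has an admissible subgroup $P$ such that $H=G/P$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $H$ is abelian;
\item[(ii)] $p\neq2$ and $H$ has an abelian subgroup $A$ of index $2$ such that either $a^*=a$ for all $a\in A$, or $a^*=t^{-1}at$ for all $a\in A$, where $t\in H\setminus A$;
\item[(iii)] $p\neq2$, $H/Z(H)\cong C_2\times C_2$, and $*$ fixes every element of $Z(H)$;
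\item[(iv)] $p=2$ and $H$ has a subgroup of index $2$ which is abelian or generalized dihedral;
\item[(v)] $p=2$ and $H=E\times X$, where $E$ is an elementary abelian $2$-group and $X$ is one of $S_3\wr C_2$, $A_5$, $S_5$.
\end{enumerate}
If $p\neq2$, then $\F G^-$ is Lie solvable if and only if $P$ can be chosen so that $H$ is abelian, or has an abelian subgroup $A$ of index $2$ such that $*$ fixes every element of $A$ or every element of $H\setminus A$.
\end{main}

For $p=2$ we have $\F G^-=\F G^+$, so the theorem covers both spaces in every characteristic. Condition (v) shows that $G$ need not be solvable. For $p\neq2$ the proof gives more: $\F H^+$ is Lie metabelian, and in the last assertion $\F H^-$ is commutative. The groups in that assertion already occur in the commutativity theorem of \cite{BJPR}.

The plan of the proof comes from the classification by Siciliano and Usefi \cite{SU2} of the Lie solvable restricted enveloping algebras of characteristic $2$. They use the polynomial identity to find an almost abelian ideal of finite codimension, and they discard finite-dimensional $p$-nilpotent ideals at will. Unwanted configurations are then excluded by finding, among the higher commutators, commuting elements whose long products cannot vanish. Their argument rests on a theorem of Zalesskii and Smirnov \cite{ZS} and Sharma and Srivastava \cite{SS}, which requires the whole ring to be Lie solvable. Here the non-vanishing products come instead from Dedekind's argument for the independence of characters. They allow us to transfer the identity from $\F G$ to a full matrix algebra (Proposition \ref{transfer}). This controls the infinite $p$-subgroups, which representations of $G$ do not detect. The classification of finite simple groups is used once, in Lemma \ref{simple}, and only for $p=2$.

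In the last section we specialize to the classical involution. In particular, we remove all the additional hypotheses from the theorem of Lee, Sehgal and Spinelli.

\section{Preliminary results and notation}

Lie solvability is unaffected by extension of scalars, so we assume from now on that $\F$ is algebraically closed. Representations are finite-dimensional over $\F$. In a group we write $a^g=g^{-1}ag$ and $(x,y)=x^{-1}y^{-1}xy$. A group is \emph{$p$-abelian} if its commutator subgroup is a finite $p$-group. Characteristic subgroups are $*$-invariant, because $g\mapsto(g^*)^{-1}$ is an automorphism.

Our starting point combines a theorem of Amitsur \cite{A2} with theorems of Isaacs and Passman and of Passman \cite[Chapter 5]{P}.

\begin{thm}\label{PI}
If the symmetric elements of an algebra with involution satisfy a polynomial identity, then the algebra satisfies one. If $\F G$ satisfies a polynomial identity, then $G$ has a $p$-abelian subgroup of finite index.
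\end{thm}

We also need the result of \cite{PPS}.

\begin{thm}\label{PPS}
For $p\neq2$, the algebra $\F G$ is Lie solvable if and only if $G$ is $p$-abelian. For $p=2$, it is Lie solvable if and only if $G$ has a $2$-abelian subgroup of index at most $2$.
\end{thm}

For an algebra $R$ with involution put $T(R)=\{x+x^*\mid x\in R\}$.

\begin{lem}\label{basic}
The space $R^+$ is Lie solvable if and only if $T(R)$ is, and this is the case if $R^-$ is Lie solvable. Lie solvability of $R^+$ passes to invariant subalgebras and to quotients by invariant ideals, and it lifts modulo invariant nilpotent ideals. If $p\neq2$, the last sentence also holds for $R^-$.
\end{lem}

\begin{proof}
We have $T(R)\su R^+$, with equality if $p\neq2$. If $p=2$ and $x,y\in R^+$, then $[x,y]=xy+(xy)^*\in T(R)$. Also $[R^+,R^+]\su R^-$. For an invariant ideal $I$ the map $T(R)\to T(R/I)$ is onto, and so is $R^-\to(R/I)^-$ when $p\neq2$. Finally, $\delta_j(I)\su I^{2^j}$.
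\end{proof}

If $P$ is admissible, the kernel of $\F G\to\F[G/P]$ is nilpotent. Thus in proving the Main Theorem we may replace $G$ by $G/P$. Note that a finite $p$-subgroup of a normal $*$-invariant abelian subgroup $A$ of finite index lies in an admissible subgroup of $A$. Indeed, it has only finitely many images under conjugation and $*$.

Put $d_0=2$ if $p\neq2$, and $d_0=4$ if $p=2$.

\begin{lem}\label{matrix}
Let $R^+$ be Lie solvable and let $\pi\colon R\to M_d(\F)$ be a surjective homomorphism. Then $d$ divides $d_0$. If $d=d_0$, then $*$ induces an involution of $M_d(\F)$, and so $\tr\pi(x^*)=\tr\pi(x)$ for all $x\in R$. If $p=2$ and $d=4$, this involution is the adjoint with respect to an alternating form.
\end{lem}

\begin{proof}
Recall that $M_m(\F)$ is Lie solvable only if $m=1$ or $m=p=2$. Let $I=\ker\pi$. If $I^*\neq I$, then $\pi(T(R))\supseteq\pi(I^*)=M_d(\F)$, and hence $d$ is a proper divisor of $d_0$.

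Suppose that $I^*=I$. The induced involution of $M=M_d(\F)$ is the adjoint for a nondegenerate form, which either has an orthonormal basis or is alternating. In the first case, if $d\geq3$, then $\delta_1(T(M))$ contains the perfect Lie algebra spanned by the $e_{ij}-e_{ji}$ with $i,j\leq3$. So $d\leq2$. In the second case $d=2m$, and there is an idempotent $e$ of rank $m$ with $e^*=1-e$. The elements $x+x^*$ with $x\in eMe$ lie in $eMe\oplus e^*Me^*$ and project onto $eMe\cong M_m(\F)$. Hence $m=1$ or $m=p=2$.
\end{proof}

For an abelian group $A$ let $\hat A=\operatorname{Hom}(A,\F^\times)$. Characters extend from subgroups of $A$, and their common kernel is the $p$-torsion subgroup of $A$. We shall use two facts about coverings. The complement of a proper subgroup generates the whole group. If a group is the union of three proper subgroups, then each of them has index $2$ (Scorza \cite{Sc}).

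\begin{lem}\label{kernel}
Let $G$ be a group whose centre $Z$ has finite index.
\begin{enumerate}
\item[(a)] The common kernel $N$ of the irreducible representations of $G$ is a $p$-group.
\item[(b)] If $p=2$ and all these representations have degree at most $2$, then $\F G$ is Lie solvable.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $g$ is not a $p$-element, choose a character $\lambda$ of $\la g,Z\ra$ with $\lambda(g)\neq1$. Then $g$ has the eigenvalue $\lambda(g)$ on some composition factor of the induced module, so $g\notin N$.

(b) Write $G=G_1Z$ with $G_1$ finitely generated. The algebra $\F G_1$ is a finite module over the finitely generated central subalgebra $\F[G_1\cap Z]$. Hence the kernels of its irreducible representations intersect in a nilpotent ideal. Each such representation extends to $G$, by extending its central character to $Z$, and so has degree at most $2$. Since $\delta_3(M_2(\F))=0$, the algebra $\F G_1$ is Lie solvable. So is $\F G=\F G_1\cdot\F Z$.
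\end{proof}

\section{Passage to a matrix algebra}

In this section $G$ has an abelian subgroup of finite index. Let $\Delta$ be the subgroup of elements with finitely many conjugates, and put
$$Z=Z(\Delta),\qquad \Gamma=G/\Delta,\qquad n=|\Gamma|.$$
Then $n$ is finite and $Z$ has finite index in $G$. By Schur's theorem $\Delta'$ is finite. Thus $n=1$ if and only if $G'$ is finite.

For $B\leq Z$ let $\omega(B)$ be the ideal of $\F Z$ generated by the elements $b-1$, $b\in B$. If $B$ is infinite, then $\omega(B)$ has zero annihilator in $\F\Delta$, since supports are finite. Call an ideal of $\F Z$ \emph{large} if it is a finite product of ideals $\omega(B)$ with $B$ infinite; the empty product is $\F Z$. Large ideals also have zero annihilator in $\F\Delta$.

Given homomorphisms $\varphi,\psi$ from a subgroup $A\leq Z$ to $Z$, write $\varphi\sim\psi$ if the homomorphism $a\mapsto\varphi(a)\psi(a)^{-1}$ has finite image. The next lemma is Dedekind's argument.

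\begin{lem}\label{dedekind}
Let $\varphi_1,\dots,\varphi_m\colon A\to Z$ be pairwise inequivalent homomorphisms. There is a large ideal $D$ with the following property. If $V$ is a submodule of an $\F Z$-module $M$, and $x_1,\dots,x_m\in M$ satisfy $\sum_i\varphi_i(a)x_i\in V$ for all $a\in A$, then $Dx_i\su V$ for all $i$.
\end{lem}

\begin{proof}
Replace $a$ by $ab$ and subtract $\varphi_j(b)$ times the original sum. This gives a relation of the same kind, in which each $x_i$ is multiplied by $\varphi_i(b)-\varphi_j(b)$. Doing so for every $j\neq i$ yields
$$\prod_{j\neq i}\bigl(\varphi_i(b_j)-\varphi_j(b_j)\bigr)x_i\in V\qquad(b_j\in A).$$
We can therefore take $D=\prod_{i<j}\omega(B_{ij})$, where $B_{ij}$ is the image of $a\mapsto\varphi_i(a)\varphi_j(a)^{-1}$.
\end{proof}

Let $M\cong M_n(\F\Delta)$ be the endomorphism algebra of $\F G$ as a right $\F\Delta$-module. We embed $\F G$ in $M$ by left multiplication. For $c\in\Gamma$ let $e_c\in M$ be the projection onto the span of the coset $c$. The elements $e_cg$, with $c\in\Gamma$ and $g\in G$, form a basis of $M$, and $ge_c=e_{gc}g$. This is the smash product of Cohen and Montgomery \cite{CM}. Right multiplication $\rho(a)$ by $a\in Z$ is central in $M$, and we regard $M$ as an $\F Z$-module through $\rho$. Left multiplication by $a\in Z$ is $\sum_c\rho(a^c)e_c$.

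For $c\in\Gamma$ define automorphisms of $Z$ by $\alpha_c(a)=a^c$ and $\beta_c(a)=(a^*)^c$. An element of $G$ that centralizes a subgroup of finite index in $Z$ lies in $\Delta$. Hence the $\alpha_c$ are pairwise inequivalent, and so are the $\beta_c$.

\begin{prop}\label{transfer}
Suppose that $\F G^+$ is Lie solvable and $\F G$ is not. Then there is $u\in\Gamma$ with $u^2=1$ and $\beta_1\sim\alpha_u$. The rule $(e_cg)^\#=g^*e_{uc}$ defines an involution of $M$, and for this involution $M^+$ is Lie solvable.
\end{prop}

\begin{proof}
Let $V$ be the $\F Z$-submodule of $M$ generated by $T(\F G)$. Since $\F Z$ acts centrally, $\delta_k(V)=0$ for some $k$. If $W$ is a subspace of $M$ and $DW\su V$ for a large ideal $D$, then $D^{2^k}\delta_k(W)=0$, and therefore $\delta_k(W)=0$.

For $a\in Z$ and $g\in G$ the module $V$ contains
\begin{equation}\label{expand}
ag+(ag)^*=\sum_{c}\rho(\alpha_c(a))\,e_cg+\sum_{c}\rho(\beta_c(a))\,g^*e_c .
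\end{equation}
Suppose that $\beta_1$ is not equivalent to any $\alpha_u$. Then the $2n$ maps $\alpha_c,\beta_c$ are pairwise inequivalent. Lemma \ref{dedekind} gives a large ideal $D$ with $De_cg\su V$ for all $c$ and $g$. Hence $M$ is Lie solvable, and so is $\F G$, a contradiction.

Thus $\beta_1\sim\alpha_u$ for some $u\in\Gamma$. As $\beta_1^2$ is the identity, we get $u^2=1$. The identity $(a^c)^*=(a^*)^{(c^*)^{-1}}$ gives $cu=u(c^*)^{-1}$, that is, $(c^*)^{-1}u=uc$ for all $c\in\Gamma$. Consequently
$$(e_dh)^\#(e_cg)^\#=h^*e_{ud}\,g^*e_{uc}=h^*g^*e_{ugd}\,e_{uc}=(e_cg\,e_dh)^\#.$$
So $\#$ is an anti-automorphism. It extends $*$ and sends $e_c$ to $e_{uc}$, and hence it is an involution.

The subgroup $A=\{a\in Z\mid a^*=a^u\}$ has finite index in $Z$, so the $\alpha_c$ remain inequivalent on $A$. On $A$ we have $\beta_{uc}=\alpha_c$, and \eqref{expand} becomes
$$ag+(ag)^*=\sum_c\rho(\alpha_c(a))\bigl(e_cg+(e_cg)^\#\bigr).$$
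By Lemma \ref{dedekind}, $D\,T(M)\su V$ for a large ideal $D$. Hence $T(M)$ is Lie solvable, and Lemma \ref{basic} applies.
\end{proof}

We say that $G$ is \emph{reduced} if it has an abelian subgroup of finite index, $O_p(\Delta')=1$, the space $\F G^+$ is Lie solvable, and $\F G$ is not Lie solvable.

\begin{cor}\label{data}
Let $G$ be reduced. There is $u\in G$, with $u^2\in\Delta$, such that:
\begin{enumerate}
\item[(a)] the endomorphism $a\mapsto a^*(a^u)^{-1}$ of $Z$ has finite image;
\item[(b)] $n\dim U$ divides $d_0$ for every irreducible representation $U$ of $\Delta$;
\item[(c)] if $n\dim U=d_0$, then the trace function of $U$ satisfies $\chi_U(h)=\chi_U((h^*)^u)$ for all $h\in\Delta$;
\item[(d)] if $p=2$ and $n=4$, then $u\notin\Delta$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $u$ represent the coset given by Proposition \ref{transfer}. Then (a) holds. The space $\F G\otimes_{\F\Delta}U$ is an irreducible $M$-module of dimension $n\dim U$, and we apply Lemma \ref{matrix} to it. This gives (b). On this module $e_1h$ has trace $\chi_U(h)$, while $(e_1h)^\#=h^*e_u$ has trace $\chi_U((h^*)^u)$. This gives (c). For (d) take $U$ trivial. If $u\in\Delta$, then $e_1$ acts as a self-adjoint idempotent of rank $1$. Its image is a nondegenerate line, which is impossible for an alternating form.
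\end{proof}

\section{Finite commutator subgroup}

Here we treat the reduced groups with $n=1$. In such a group $Z=Z(G)$ has finite index, and by Corollary \ref{data}(a) the endomorphism $z\mapsto z^*z^{-1}$ of $Z$ has finite image.

\begin{lem}\label{finite-odd}
Let $p\neq2$ and let $G$ be reduced with $G'$ finite. Then $G/P$ satisfies (ii) or (iii) for some admissible subgroup $P$.
\end{lem}

\begin{proof}
The group $G$ is not abelian. By Lemma \ref{matrix} its irreducible representations have degree at most $2$, and those of degree $2$ satisfy $\chi(g^*)=\chi(g)$. Steps 2 and 3 below adapt Amitsur's description \cite{A1} of the groups with representations of degree at most $2$.

\step{Step 1.} \emph{We may assume that the irreducible representations separate the elements of $G$.}
Their common kernel $N$ is a characteristic $p$-subgroup by Lemma \ref{kernel}. As $O_p(G')=1$, we have $N\cap G'=1$. Hence $N$ is central, $Z(G/N)=Z/N$, and abelian subgroups of $G/N$ have abelian preimages. Suppose that $G/N$ satisfies (ii), with abelian subgroup $A/N$. Then one of the homomorphisms $a\mapsto a^*a^{-1}$, $a\mapsto a^*(a^t)^{-1}$ maps $A$ into $N$. It agrees with $z\mapsto z^*z^{-1}$ on the subgroup $Z$ of finite index, so its image is finite and lies in an admissible subgroup $P\leq N$. Then $G/P$ satisfies (ii). The same argument, with $Z$ in place of $A$, applies to (iii).

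We therefore assume that $N=1$, and prove that $G$ itself satisfies (ii) or (iii). By Clifford's theorem, the normal abelian subgroups of $G$ now have no $p$-torsion.

If $G'\su Z$, then $*$ fixes $Z$ elementwise. Indeed, each $\lambda\in\hat Z$ which is nontrivial on $G'$ is the central character of an irreducible representation of degree $2$. So $\lambda(z^*)=\lambda(z)$ for all $z\in Z$, and these $\lambda$ generate $\hat Z$.

\step{Step 2.} \emph{Every irreducible $V$ of degree $2$ has the form $\Ind_B^G\lambda$, where $|G:B|=2$ and $\lambda$ is linear.}
The module $\mathfrak{sl}(V)$ has dimension $3$, so it is reducible. It is self-dual, so it has a submodule $\F x$. The matrix $x$ is not nilpotent, since otherwise its kernel would be $G$-invariant. Hence $x$ has two eigenlines, which $G$ permutes transitively.

\step{Step 3.} \emph{Either $G$ has an abelian subgroup of index $2$, or $E=G/Z$ is a $3$-dimensional space over $\F_2$ and the commutator map identifies $G'$ with $\Lambda^2E$.}
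Suppose that there is no abelian subgroup of index $2$. Let $V=\Ind_B^G\lambda$ be as in Step 2, and let $t\in G\setminus B$. Choose an irreducible $W$ on which $B'$ acts nontrivially. Then $W$ has degree $2$ and its restriction $W_B$ is irreducible. The module $V\otimes W=\Ind_B^G(\lambda\otimes W_B)$ has dimension $4$ and so is reducible. Hence $\lambda\otimes W_B\cong\lambda^t\otimes W_B$, and taking determinants gives $(\lambda^t)^2=\lambda^2$. It follows that the image of $G$ in $\mathrm{PGL}(V)$ is $C_2\times C_2$.

This holds for every $V$, so all squares are central. Thus $E$ and $G'\su Z$ are elementary abelian $2$-groups. Each nontrivial character of $G'$ occurs in some $V$, and so its composite with the commutator map is an alternating form on $E$ of rank $2$. These forms, together with $0$, make up a subspace $\Omega$ of $\Lambda^2E^\vee$. To a form $\xi\wedge\eta\in\Omega$ attach the plane $\la\xi,\eta\ra$ in the dual space $E^\vee$. Any two of these planes meet nontrivially, since $\Omega$ contains no form of rank $4$. So they all contain a common line $\la\xi\ra$, or they span a space of dimension $3$.

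In the first case the preimage of $\ker\xi$ is abelian of index $2$, contrary to our assumption. This case always occurs if $\dim\Omega\leq2$. Since the forms have no common radical, the planes span $E^\vee$. We conclude that $\dim E=3$ and $\Omega=\Lambda^2E^\vee$.

\step{Step 4.} \emph{The second alternative of Step 3 does not occur.}
Let $x\in G\setminus Z$. The subgroup $(x,G)=x\wedge E$ has index $2$ in $G'$. Take $\lambda\in\hat Z$ trivial on $(x,G)$ but not on $G'$, and an irreducible $V$ with central character $\lambda$. The elements acting on $V$ as scalars form the subgroup $\la x,Z\ra$, and all other elements have trace $0$. Since $\chi_V(x^*)=\chi_V(x)\neq0$, the elements $x$ and $x^*$ act as the same scalar. Hence $x^*=x\,c(x)$ with $c(x)\in Z$ and $\lambda(c(x))=1$. These $\lambda$ generate the character group of $Z/(x,G)$, which has no $p$-torsion. So $c(x)\in(x,G)$.

As $*$ fixes $Z$, we obtain a map $c\colon E\to\Lambda^2E$ with $c(0)=0$. In additive notation, the relation $(xy)^*=y^*x^*$ and the preceding paragraph give
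$$c(x+y)=c(x)+c(y)+x\wedge y,\qquad x\wedge c(x)=0.$$
Let $v_1,v_2,v_3$ be a basis of $E$. For $\{i,j,k\}=\{1,2,3\}$, the first relation shows that the sum of $c$ over the coset $v_i+\la v_j,v_k\ra$ is $v_j\wedge v_k$. Therefore
$$0=\sum_{x\in E}x\wedge c(x)=3\,v_1\wedge v_2\wedge v_3\neq0,$$
a contradiction.

\step{Step 5.} \emph{Conclusion.}
Let $A$ be abelian of index $2$ and let $t\in G\setminus A$. The map $a\mapsto(a,t)$ induces an isomorphism $A/Z\cong G'$. If $|G'|=2$, then $G'\su Z$ and $G/Z\cong C_2\times C_2$, so (iii) holds by Step 1.

Suppose that $|G'|>2$. Then $A$ is the only abelian subgroup of index $2$, so $A^*=A$. If $\lambda\in\hat A$ and $\lambda^t\neq\lambda$, then $\Ind_A^G\lambda$ is irreducible, and its trace on $A$ is $\lambda+\lambda^t$. By independence of characters, $\lambda\circ*$ equals $\lambda$ or $\lambda^t$. Thus $\hat A$ is the union of the three subgroups defined by
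$$\lambda^t=\lambda,\qquad\lambda\circ*=\lambda,\qquad\lambda\circ*=\lambda^t.$$
The first has index $|G'|>2$, so one of the other two is all of $\hat A$. This is condition (ii).
\end{proof}

For the rest of this section $p=2$ and the involution is classical. If $G$ is finite and $\F G^+$ is Lie solvable, then by Lemmas \ref{basic} and \ref{matrix} the irreducible representations of every section of $G$ have degree $1$, $2$ or $4$. In degree $4$ they satisfy $\chi(g^{-1})=\chi(g)$. A group of odd order has only odd degrees, so every subgroup of odd order is abelian.

\begin{lem}\label{simple}
Let $p=2$ and let $X$ be a finite nonabelian simple group with $\F X^+$ Lie solvable. Then $X\cong A_5$.
\end{lem}

\begin{proof}
We go through the classification; see \cite{At} for the facts used. The following groups have a nonabelian subgroup of odd order, and so are excluded.
\begin{itemize}
\item The alternating groups of degree at least $7$, which contain the Frobenius group of order $21$.
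\item The groups of Lie type in odd characteristic $r$, other than $\mathrm{PSL}_2(q)$. Their Sylow $r$-subgroups are nonabelian.
\item The Tits group and the sporadic groups. Their Sylow $3$-subgroups are nonabelian, except in $M_{11}$, $M_{22}$, $M_{23}$, $J_1$, $HS$ and $O'N$. These six contain the Frobenius group of order $55$.
\end{itemize}
A complex irreducible character of $2$-defect zero stays irreducible modulo $2$, so its degree is at most $4$. This excludes $A_6$, which has such a character of degree $8$. Applied to the Steinberg character, it excludes the remaining groups of Lie type in characteristic $2$, except $\mathrm{SL}_2(4)\cong A_5$.

Finally, for odd $q$ the group $\mathrm{PSL}_2(q)$ contains a Frobenius group of order $q(q-1)/2$, which has an irreducible representation of degree $(q-1)/2$. Hence $q=5$ or $q=9$, and $\mathrm{PSL}_2(9)\cong A_6$.
\end{proof}

\begin{lem}\label{finite-group}
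Let $p=2$ and let $G$ be a finite group with $O_2(G)=1$ and $\F G^+$ Lie solvable. Then $G$ satisfies (i) or (iv), or is isomorphic to $S_3\wr C_2$, $A_5$ or $S_5$.
\end{lem}

\begin{proof}
Let $A$ be the largest normal subgroup of odd order. It is abelian, and so it is the Fitting subgroup of $G$. If $x\in G$ has odd order, then $A\la x\ra$ is abelian. Thus every element of odd order centralizes $A$.

\step{Case 1.} \emph{$G$ has a component}, that is, a subnormal quasisimple subgroup. By Lemma \ref{simple} each component is a central extension of $A_5$. Since $O_2(G)=1$ and the Schur multiplier of $A_5$ has order $2$, it is $A_5$ itself. Let $S$ be the irreducible $A_5$-module of dimension $4$. A second component would give a subgroup with an irreducible module $S\otimes S$ of dimension $16$. If $1\neq\lambda\in\hat A$, then the $(A_5\times A)$-module $S\otimes\lambda$ violates $\chi(g^{-1})=\chi(g)$. So the generalized Fitting subgroup of $G$ is $A_5$, and $G$ is $A_5$ or $S_5$.

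\step{Case 2.} \emph{$G$ has no component.} Then $C_G(A)=A$, and hence $G=A\rtimes Q$ for a $2$-group $Q$ acting faithfully on $A$. An orbit $\mathcal O$ of $Q$ on $\hat A$ gives an irreducible representation of degree $|\mathcal O|$, whose restriction to $A$ is the sum of the members of $\mathcal O$. So all orbits have size at most $4$, and those of size $4$ are closed under inversion. The same holds for every subgroup of $Q$.

Every abelian subgroup $Q_0$ of $Q$ has a regular orbit on $\hat A$. To see this, decompose the socle of $\hat A$, on which $Q_0$ acts faithfully, into irreducible summands, and multiply together one nontrivial element from each. Hence $|Q_0|\leq4$. A maximal abelian normal subgroup of $Q$ is self-centralizing, so $|Q|\leq8$. If $|Q|\leq2$, then (i) or (iv) holds.

Let $|Q|=4$ and let $\lambda$ lie in a regular orbit. A unique $q\in Q$ inverts $\lambda$, and $q$ has order $2$. We have $\hat A=\hat A_+\times\hat A_-$, where $q$ fixes the first factor and inverts the second. Both factors are $Q$-invariant. For $\mu\in\hat A_+$ the orbit of $\mu\lambda$ is regular, so some element of $Q$ inverts both $\mu$ and $\lambda$. That element is $q$, whence $\mu=1$. Thus $q$ inverts $A$, and $A\la q\ra$ is a generalized dihedral subgroup of index $2$.

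Let $|Q|=8$. Then $Q$ is nonabelian and has a cyclic subgroup of order $4$. By the previous paragraph, the central involution $z$ of $Q$ inverts $\hat A$. Each $\lambda\neq1$ has a nontrivial stabilizer, which does not contain $z$. Hence $Q$ is dihedral, and $\hat A$ is the union of the subgroups $\Fix(s)$ for the four noncentral involutions $s$. Now $\hat A=\Fix(s)\times\Fix(sz)$, and $s$ is conjugate to $sz$. So these four subgroups have a common order $m$, and $|A|=m^2$. The covering gives $m^2-1\leq4(m-1)$, whence $m=3$. Therefore $A=C_A(s)\times C_A(sz)\cong C_3\times C_3$. An involution outside $\la s,z\ra$ interchanges the two factors, and $G\cong S_3\wr C_2$.
\end{proof}

\begin{lem}\label{finite-even}
Let $p=2$ and let $G$ be reduced with $G'$ finite. Then $G/P$ satisfies (i), (iv) or (v) for some admissible subgroup $P$.
\end{lem}

\begin{proof}
The squares in $Z$ form a finite group. Hence $Z$ has finite exponent and is a direct sum of cyclic groups, all but finitely many of order $2$. In particular $G$ is locally finite, so $G=ZG_1$ with $G_1$ finite. Write $Z=E\times Z_1$, where $E$ is an elementary abelian $2$-group and $Z_1$ is finite and contains $Z\cap G_1$. Then $G=E\times G_0$, where $G_0=Z_1G_1$ is finite. Take $P=O_2(G_0)$ and apply Lemma \ref{finite-group} to $G_0/P$. Conditions (i) and (iv) are preserved by direct products with $E$.
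\end{proof}

\section{Infinite commutator subgroup}

In this section $n>1$, and $u$ is the element given by Corollary \ref{data}.

\begin{lem}\label{infinite-odd}
Let $p\neq2$ and let $G$ be reduced with $G'$ infinite. Then $G/P$ satisfies (ii) for some admissible subgroup $P$.
\end{lem}

\begin{proof}
By Corollary \ref{data}(b), $n=2$ and the irreducible representations of $\Delta$ are linear. By Lemma \ref{kernel}(a), $\Delta'$ is a $p$-group, and so it is trivial. Thus $\Delta=Z$. Corollary \ref{data}(c) shows that every character of $\Delta$ is trivial on the elements $(a^*)^ua^{-1}$, and hence on their conjugates $a^*(a^u)^{-1}$. By Corollary \ref{data}(a) the latter form a finite group, which is therefore a $p$-group. It lies in an admissible subgroup $P\leq\Delta$. In $G/P$ we have $a^*=a^u$ for all $a\in\Delta/P$. This gives the first alternative of (ii) if $u\in\Delta$, and the second otherwise.
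\end{proof}

\begin{lem}\label{infinite-even}
Let $p=2$ and let $G$ be reduced with $G'$ infinite, the involution being classical. Then $G/P$ satisfies (iv) for some admissible subgroup $P$.
\end{lem}

\begin{proof}
We have $n=2$ or $n=4$. In each case we find an abelian normal subgroup $A$ of index $4$ such that, for a suitable choice of $u$,
\begin{equation}\label{goal}
u\notin A,\qquad u^2\in A,\qquad\{aa^u\mid a\in A\}\text{ is a finite $2$-group}.
\end{equation}

\step{Case 1.} \emph{$n=4$.} As in Lemma \ref{infinite-odd}, the group $\Delta$ is abelian. By Corollary \ref{data}(c), all its characters are trivial on the elements $aa^u$. Parts (a) and (d) of that corollary now give \eqref{goal} with $A=\Delta$.

\step{Case 2.} \emph{$n=2$.} As $\F G$ is not Lie solvable, $\Delta$ is not abelian, by Theorem \ref{PPS}. Its irreducible representations have degree at most $2$, so $\F\Delta$ is Lie solvable by Lemma \ref{kernel}(b). By Theorem \ref{PPS} and the assumption $O_2(\Delta')=1$, the group $\Delta$ has an abelian subgroup $A$ of index $2$. Let $s\in\Delta\setminus A$. Then $\Delta'=(A,s)$ is a nontrivial subgroup of $A$ of odd order, and $s$ inverts it. Hence $A=C_\Delta(\Delta')$ is normal in $G$.

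If $\lambda\in\hat A$ and $\lambda^s\neq\lambda$, then $\Ind_A^\Delta\lambda$ is irreducible of degree $2$. Corollary \ref{data}(c) gives
$$\lambda(a)+\lambda(a^s)=\lambda(a^u)^{-1}+\lambda(a^{us})^{-1}\qquad(a\in A).$$
By independence of characters, either $\lambda(aa^u)=1$ for all $a$, or $\lambda(aa^{us})=1$ for all $a$. Thus $\hat A$ is a union of three subgroups. The one defined by $\lambda^s=\lambda$ has index $|\Delta'|>2$, so one of the other two is all of $\hat A$. Replacing $u$ by $us$ if necessary, we see that every $aa^u$ is a $2$-element. This replacement does not change the action of $u$ on $Z$. As $Z$ has finite index in $A$, the elements $aa^u$ form a finite group by Corollary \ref{data}(a).

Since $\Delta'$ has odd order, $u$ inverts it. Hence $u\notin A$ and $u^2\in C_\Delta(\Delta')=A$. This proves \eqref{goal}.

\smallskip
Taking $a=u^2$ in \eqref{goal} shows that $u^2$ is a $2$-element of $A$. Choose an admissible subgroup $P\leq A$ containing $u^2$ and all the $aa^u$. Then $\la A,u\ra/P$ is a generalized dihedral subgroup of index $2$ in $G/P$.
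\end{proof}

\section{Proof of the Main Theorem}

We now show that conditions (ii)--(v) are sufficient. For $p\neq2$ we examine the skew elements at the same time.

\begin{lem}\label{cond-ii}
Let $H$ satisfy (ii). Then $\delta_2(\F H^+)=0$. If $*$ fixes $A$ or $H\setminus A$ elementwise, then $\F H^-$ is commutative. Otherwise $\F H^-$ is Lie solvable only if $H'$ is a finite $p$-group.
\end{lem}

\begin{proof}
Let $t\in H\setminus A$ and write $t^*=tc$ with $c\in A$.

Suppose first that $*$ fixes $A$. The skew elements are the $ty$ with $y\in\F A$ and $y^t=-c^{-1}y$. For two such elements, the product $ty\cdot ty'=-t^2c^{-1}yy'$ is symmetric in $y$ and $y'$. So $\F H^-$ is commutative, and hence $\delta_2(\F H^+)=0$.

Now let $a^*=a^t$ for all $a\in A$. From $t^{**}=t$ and $(t^2)^*=t^2$ we get $c^2=1$ and $c^t=c$. Also $g^*=gc$ for all $g\notin A$. Thus $\F H^+$ is spanned by the central elements $a+a^t$ and by elements of $t\F A$. Hence $\delta_1(\F H^+)\su\F A$ and $\delta_2(\F H^+)=0$. If $c=1$, then $\F H^-\su\F A$ is commutative.

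Assume that $c\neq1$ and that $\F H^-$ is Lie solvable. Put
$$C=(1-c)\F A,\qquad C^-=\{x\in C\mid x^t=-x\},\qquad K=C^-+Ct.$$
Then $K\su\F H^-$. The span $J$ of the products of two elements of $C^-$ is central in $\F H$. For $v\in C^-$ and $x,y\in C$ we have
$$[v,xt]=2vxt,\qquad[xt,yt]=(xy^t-yx^t)t^2.$$
These formulas give $\delta_1(K)\supseteq C^-+C^-Ct$, and then $\delta_2(K)\supseteq JK$. By induction each $\delta_{2k}(K)$ contains $J^mK$ for some $m$, so $J$ is nilpotent. Hence so is the ideal $C^-C$ of $\F A$, which is generated by the elements $(1-c)(1-h)$ with $h\in H'$.

The augmentation ideal of an infinite subgroup has zero annihilator, so $H'$ is finite. If $h\in H'$ has order not divisible by $p$, then $\F\la c,h\ra$ is commutative and semisimple. So $(1-c)(1-h)=0$, which forces $h=1$. Thus $H'$ is a $p$-group.
\end{proof}

\begin{lem}\label{cond-iii}
Let $H$ satisfy (iii). Then $\delta_2(\F H^+)=0$. If $\F H^-$ is Lie solvable, then $*$ fixes elementwise an abelian subgroup of index $2$.
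\end{lem}

\begin{proof}
Let $Z=Z(H)$. If $x^*\notin xZ$ for some $x$, then $\la Z,xx^*\ra$ is abelian of index $2$ and is fixed elementwise. In this case Lemma \ref{cond-ii} applies.

Otherwise write $H=\la Z,x,y\ra$, with $x^*=xz_1$ and $y^*=yz_2$, and put $z=(x,y)$. The elements $z,z_1,z_2$ are central and have square $1$, and $z\neq1$. Decompose $\F H$ by the primitive idempotents $f$ of $\F\la z,z_1,z_2\ra$. If $zf=f$, then $f\F H$ is commutative. If $zf=-f$, then $f\F H$ is free over $f\F Z$ with basis $f,fx,fy,fxy$. The last three elements are pairwise anticommuting units. Each of them is symmetric or skew, and the number of skew ones is $1$ or $3$.

If this number is $1$, the skew elements of $f\F H$ commute. If it is $3$, the symmetric elements are central, and the skew elements form a nonzero perfect Lie algebra. In all cases $\delta_2(\F H^+)=0$.

The number is $3$ exactly when $z,z_1,z_2$ all act as $-1$ on $f$. If $\F H^-$ is Lie solvable, no character takes these three values. So a product of an odd number of $z,z_1,z_2$ is trivial, that is, $z_1=1$, $z_2=1$ or $zz_1z_2=1$. Accordingly $x$, $y$ or $xy$ is symmetric, and together with $Z$ it generates the required subgroup.
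\end{proof}

\begin{lem}\label{cond-even}
Let $H$ satisfy (iv) or (v). Then $\F H^+$ is Lie solvable for the classical involution.
\end{lem}

\begin{proof}
Let $C$ be a commutative algebra of characteristic $2$, and give $M_4(C)$ the adjoint involution of the standard alternating form. We claim that $\delta_3(T(M_4(C)))=0$. The form is isometric to the tensor square of the standard alternating form on $C^2$. So we may write $M_4(C)=M_2(C)\otimes_CM_2(C)$, with
$$(x\otimes y)^*=(x+\tr x)\otimes(y+\tr y).$$
It follows that $T(M_4(C))\su M_2(C)\otimes1+1\otimes M_2(C)$. The two summands commute, and $\delta_3(M_2(C))=0$. This proves the claim.

If $H$ has an abelian subgroup of index $2$, we apply Theorem \ref{PPS}. Suppose that $A\rtimes\la t\ra$ is a generalized dihedral subgroup of index $2$, and take $g$ outside it. Then $\F H$ is a free right $\F A$-module with basis $1,t,g,gt$. Let $\pi\colon\F H\to\F A$ be the projection along the span of $H\setminus A$, and put
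$$b(x,y)=\pi(tx^*y).$$
Since $ta^{-1}=at$ for $a\in A$, the form $b$ is $\F A$-bilinear. Its nonzero values on the basis are
$$b(1,t)=b(t,1)=b(g,gt)=b(gt,g)=1.$$
So $b$ is the standard alternating form, and $b(rx,y)=b(x,r^*y)$ for $r\in\F H$. Thus left multiplication embeds $\F H$ in $M_4(\F A)$ as an algebra with involution, and the claim applies.

Finally let $H=E\times X$ be as in (v). Since $\F E$ is central and symmetric, $T(\F H)=\F E\cdot T(\F X)$, and it is enough to consider $X$. The irreducible degrees in characteristic $2$ are $1,2,2,4$ for $A_5$, and $1,4,4$ for $S_5$ and for $S_3\wr C_2$. Every element of these groups is conjugate to its inverse, so all the irreducible modules are self-dual. By Fong's lemma \cite{F}, a nontrivial self-dual irreducible module in characteristic $2$ carries a nondegenerate invariant alternating form. Hence $\delta_3(T(\F X))$ acts as zero on every irreducible module. It therefore lies in the radical of $\F X$, which is nilpotent.
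\end{proof}

\begin{proof}[Proof of the Main Theorem]
Sufficiency, for both symmetric and skew elements, follows from Lemmas \ref{basic}, \ref{cond-ii}, \ref{cond-iii} and \ref{cond-even}. Here we note that if $*$ fixes $H\setminus A$ elementwise, then $at=(at)^*=ta^*$ for $a\in A$ and $t\notin A$, so that (ii) holds.

Conversely, let $\F G^+$ be Lie solvable. By Theorem \ref{PI}, $G$ has a $p$-abelian subgroup $B$ of finite index. The intersection of the conjugates of $B$ and $B^*$ has finite index, and its commutator subgroup is admissible. After factoring out this commutator subgroup, $G$ has an abelian subgroup of finite index. We then factor out the admissible subgroup $O_p(\Delta')$. Since it is finite, the image of $\Delta$ is the corresponding subgroup of the quotient. So we may assume that $O_p(\Delta')=1$.

If $\F G$ is Lie solvable, Theorem \ref{PPS} gives (i) or (iv). Otherwise $G$ is reduced, and one of Lemmas \ref{finite-odd}, \ref{finite-even}, \ref{infinite-odd} and \ref{infinite-even} applies.

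Finally, let $p\neq2$ and let $\F G^-$ be Lie solvable. Then $\F G^+$ is Lie solvable, so some $H=G/P$ satisfies (i), (ii) or (iii), and $\F H^-$ is Lie solvable. By Lemmas \ref{cond-ii} and \ref{cond-iii}, either $H$ has the required form or $H'$ is a finite $p$-group. In the latter case we enlarge $P$ to make $H$ abelian.
\end{proof}

\section{The classical involution}

For $p=2$ the Main Theorem is already stated in terms of the group alone. For $p\neq2$, putting $g^*=g^{-1}$ gives the following.

\begin{cor}
Let $\F$ be a field of characteristic $p\neq2$, and give $\F G$ the classical involution. Then $\F G^-$ is Lie solvable if and only if $G$ has a finite normal $p$-subgroup $P$ such that $H=G/P$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $H$ is abelian;
\item[(b)] $H$ is generalized dihedral;
\item[(c)] $H$ has an elementary abelian $2$-subgroup of index $2$.
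\end{enumerate}
The same statement holds for $\F G^+$, with two further possibilities:
\begin{enumerate}
\item[(d)] $H$ has an abelian subgroup $A$ of index $2$ which is inverted by an element of order $4$ in $H\setminus A$;
\item[(e)] $Z(H)$ is an elementary abelian $2$-group and $H/Z(H)\cong C_2\times C_2$.
\end{enumerate}
\end{cor}

\begin{proof}
An element is symmetric exactly when its square is $1$. If $t$ inverts $A$ and $t^2\in A$, then $t^4=1$. The statement is now a translation of the Main Theorem.
\end{proof}

We can now complete the theorem of Lee, Sehgal and Spinelli.

\begin{cor}\label{no2}
Let $\F$ be any field and let $G$ be a group without elements of order $2$. For the classical involution the following are equivalent:
\begin{enumerate}
\item[(a)] $\F G^+$ is Lie solvable;
\item[(b)] $\F G^-$ is Lie solvable;
\item[(c)] $\F G$ is Lie solvable.
\end{enumerate}
\end{cor}

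\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Lemma \ref{basic}. Assume (a), and let $H=G/P$ be as in the Main Theorem. As $P$ is finite, $H$ has no element of order $2$. If $p\neq2$, the previous corollary shows that $H$ is abelian. If $p=2$, then $H$ has an abelian subgroup of index at most $2$. In both cases $\F G$ is Lie solvable by Theorem \ref{PPS}.
\end{proof}

Corollary \ref{no2} does not extend to all involutions, even for torsion-free groups.

\begin{example}\upshape
Let $p\neq2$ and $G=\la a,t\mid t^{-1}at=a^{-1}\ra$, with the involution that fixes $a$ and $t$. The group $G$ is torsion-free, and $*$ fixes every element of the abelian subgroup $\la a,t^2\ra$ of index $2$. By Lemma \ref{cond-ii}, $\F G^-$ is commutative and $\F G^+$ is Lie metabelian. However, $G'=\la a^2\ra$ is infinite, so $\F G$ is not Lie solvable.
\end{example}

\begin{thebibliography}{99}

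\bibitem{A1} S. A. Amitsur, Groups with representations of bounded degree II, \emph{Illinois J. Math.} 5 (1961), 198--205.

\bibitem{A2} S. A. Amitsur, Rings with involution, \emph{Israel J. Math.} 6 (1968), 99--106.

\bibitem{BJPR} O. Broche Cristo, E. Jespers, C. Polcino Milies and M. Ruiz Mar\'in, Antisymmetric elements in group rings II, \emph{J. Algebra Appl.} 8 (2009), 115--127.

\bibitem{CLS} F. Catino, G. T. Lee and E. Spinelli, Group algebras whose symmetric elements are Lie metabelian, \emph{Forum Math.} 26 (2014), 1459--1471.

\bibitem{CT} A. M. Cohen and D. E. Taylor, On a certain Lie algebra defined by a finite group, \emph{Amer. Math. Monthly} 114 (2007), 633--639.

\bibitem{CM} M. Cohen and S. Montgomery, Group-graded rings, smash products, and group actions, \emph{Trans. Amer. Math. Soc.} 282 (1984), 237--258.

\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

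\bibitem{F} P. Fong, On decomposition numbers of $J_1$ and $R(q)$, \emph{Symposia Mathematica} XIII, Academic Press, 1974, 415--422.

\bibitem{GPS} A. Giambruno, C. Polcino Milies and S. K. Sehgal, Lie properties of symmetric elements in group rings, \emph{J. Algebra} 321 (2009), 890--902.

\bibitem{GS1} A. Giambruno and S. K. Sehgal, Lie nilpotence of group rings, \emph{Comm. Algebra} 21 (1993), 4253--4261.

\bibitem{GS2} A. Giambruno and S. K. Sehgal, Group algebras whose Lie algebra of skew-symmetric elements is nilpotent, \emph{Contemp. Math.} 420 (2006), 113--120.

\bibitem{L1} G. T. Lee, Group rings whose symmetric elements are Lie nilpotent, \emph{Proc. Amer. Math. Soc.} 127 (1999), 3153--3159.

\bibitem{L2} G. T. Lee, \emph{Group Identities on Units and Symmetric Units of Group Rings}, Springer, London, 2010.

\bibitem{LSS} G. T. Lee, S. K. Sehgal and E. Spinelli, Group algebras whose symmetric and skew elements are Lie solvable, \emph{Forum Math.} 21 (2009), 661--671.

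\bibitem{PPS} I. B. S. Passi, D. S. Passman and S. K. Sehgal, Lie solvable group rings, \emph{Canad. J. Math.} 25 (1973), 748--757.

\bibitem{P} D. S. Passman, \emph{The Algebraic Structure of Group Rings}, Wiley, New York, 1977.

\bibitem{Sc} G. Scorza, I gruppi che possono pensarsi come somme di tre loro sottogruppi, \emph{Boll. Un. Mat. Ital.} 5 (1926), 216--218.

\bibitem{SS} R. K. Sharma and J. B. Srivastava, Lie solvable rings, \emph{Proc. Amer. Math. Soc.} 94 (1985), 1--8.

\bibitem{SU1} S. Siciliano and H. Usefi, Lie identities on symmetric elements of restricted enveloping algebras, arXiv:1510.08914.

\bibitem{SU2} S. Siciliano and H. Usefi, Lie solvable enveloping algebras of characteristic two, arXiv:1302.5819.

\bibitem{ZS} A. E. Zalesskii and M. B. Smirnov, Associative rings satisfying the identity of Lie solvability, \emph{Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk} (1982), no. 2, 15--20.

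\end{thebibliography}

\end{document}
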